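\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Ve}{\mathsf{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\begin{document}

\title[Strong semistability of automorphic bundles]{On the Strong Semistability of Automorphic Vector Bundles on PEL Type Shimura Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyaoka and Shepherd-Barron asked at which primes a semistable vector bundle has strongly semistable reduction. We answer this question for automorphic vector bundles on Shimura varieties of PEL type A and C. At every odd prime of good reduction, we give a closed formula for the Harder--Narasimhan polygons of all high Frobenius pullbacks of these bundles. The proof uses the invariance of Harder--Narasimhan filtrations under prime-to-$p$ Hecke correspondences.
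\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and history.}
In characteristic $p$, the Frobenius pullback of a semistable vector bundle can be unstable. A bundle $E$ is \emph{strongly semistable} if all its Frobenius pullbacks $E^{(p^e)}$ are semistable. This is the condition under which the tensor product theorem and Bogomolov's inequality remain true \cite{RR,Langer}. It is hard to verify, since it involves infinitely many bundles.

\begin{question}[\cite{Miyaoka,SB}]\label{question}
Let $E$ be a semistable vector bundle on a polarized variety over a number field. At which primes is the reduction of $E$ strongly semistable? In particular, are there infinitely many such primes?
\end{question}

Brenner \cite{Brenner} showed, with bundles on Fermat curves, that strong semistability can fail at a set of primes of positive density. As far as we know, the existence of infinitely many good primes is open in general.

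Automorphic vector bundles on Shimura varieties are a natural test case. The closest earlier work known to us is that of Sheng, Zhang and Zuo \cite{SZZ}, who studied the Frobenius instability of the summands of the Hodge bundle on quaternionic Shimura curves. In higher dimension, de Shalit and Goren \cite{dSG} studied the subbundles cut out by Verschiebung on unitary Shimura varieties at inert primes, and Goldring and Koskivirta \cite{GK} studied which automorphic bundles have sections modulo $p$. Here we answer Question \ref{question} for the automorphic bundles of PEL type A and C, in every dimension and for every signature. We make no claim about arbitrary bundles.

\subsection{Overview of results.}
Let $p$ be an odd prime and $k=\overline{\mathbb F}_p$. Let $S$ be the reduction over $k$ of a Shimura variety of PEL type A or C, attached to a datum which is unramified at $p$. We assume that $\dim S\ge1$ and that $S$ is not a non-compact curve. Slopes are taken with respect to the Hodge line bundle, on any connected component of $S$.

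Let $F$ be the center of the algebra in the datum. The Frobenius $\sigma$ of $k$ acts on $\mathcal T=\Hom(\mathcal O_F,k)$. For each $\tau\in\mathcal T$ there is a de Rham bundle $H_\tau$ of rank $n$, with a Hodge subbundle $\omega_\tau$ of rank $a_\tau$ (see Section \ref{prelim}). Put
\[
\nu(m)=m(n-m),\qquad \mathcal M_\tau=\{a_{\sigma^i\tau}: i\in\mathbb Z\}\cup\{0,n\}.
\]
Degrees can be normalized so that $\deg\omega_\tau=\nu(a_\tau)$ for all $\tau$. For $m\in\mathcal M_\tau$ with $0<m<n$, let $s_\tau(m)$ be the least $s\ge0$ with $a_{\sigma^s\tau}=m$. Define
\[
u_\tau(m)=p^{-s_\tau(m)}\,\nu(m),\qquad u_\tau(0)=u_\tau(n)=0.
\]
Let $\Pi_\tau$ be the smallest concave function on $[0,n]$ with $\Pi_\tau(m)\ge u_\tau(m)$ for all $m\in\mathcal M_\tau$.

\begin{thm}\label{main}
Let $e$ be at least the length of the $\sigma$-orbit of $\tau$. Then the Harder--Narasimhan polygon of $H_\tau^{(p^e)}$ is $p^e\Pi_\tau$, and that of $\omega_\tau^{(p^e)}$ is the restriction of $p^e\Pi_\tau$ to $[0,a_\tau]$.
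\end{thm}

Let $M=\prod_\tau\GL_{a_\tau}$. Applying an algebraic representation $\rho$ of $M$ over $k$ to the bundles $\omega_\tau$ gives the automorphic bundle $\mathcal V(\rho)$. Let $\delta$ be the rational cocharacter of the diagonal torus of $M$ with entries
\[
\delta_{\tau,j}=\Pi_\tau(j)-\Pi_\tau(j-1),\qquad 1\le j\le a_\tau .
\]

\begin{thm}\label{auto}
For every $\rho$ and every $e\ge[F:\mathbb Q]$, the Harder--Narasimhan slopes of $\mathcal V(\rho)^{(p^e)}$ are the numbers $p^e\langle\chi,\delta\rangle$, where $\chi$ runs over the weights of $\rho$ with multiplicity. In particular, $\mathcal V(\rho)$ is strongly semistable if and only if $\delta$ is constant on the weights of $\rho$.
\end{thm}

The reduction of an irreducible representation from characteristic $0$ has a central character. Hence the next corollary gives the infinitely many primes asked for in Question \ref{question}.

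\begin{cor}\label{primes}
Suppose that the center of $M$ acts on $\rho$ by a character. Then $\mathcal V(\rho)$ is strongly semistable in each of the following cases:
\begin{enumerate}
\item the datum is of type C, for example $S$ is a Siegel modular variety;
\item $p$ splits completely in $F$;
\item $0<a_\tau<n$ for all $\tau$, and $p\ge n-1$.
\end{enumerate}
\end{cor}

Small primes do behave differently, and the threshold is exact.

\begin{cor}\label{ball}
Suppose that $F$ is imaginary quadratic and that the signature is $(a,b)$ with $a\ge b\ge1$. The cotangent bundle of $S$ is strongly semistable if and only if $p$ splits in $F$ or $a\le pb$.
\end{cor}

For instance, at an inert prime the cotangent bundle of such a $d$-dimensional ball quotient is strongly semistable exactly when $p\ge d$.

\subsection{Overview of strategy.}
Prime-to-$p$ Hecke correspondences are \'etale and preserve both $H_\tau$ and the polarization. They therefore preserve the Harder--Narasimhan filtration of every $H_\tau^{(p^e)}$. The proof then has two parts.

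First we classify the Hecke-invariant subsheaves. Over the $\mu$-ordinary locus, $H_\tau^{(p^e)}$ is a direct sum of blocks coming from the isoclinic parts of the Barsotti--Tate group. We show that an invariant subsheaf is generically a sum of blocks. The tools are Chai's local stabilizer principle, which was introduced for the Hecke orbit problem \cite{Chai95,Chai05}, and the irreducibility of Igusa varieties \cite{KS}. This leaves a finite list of candidates which does not depend on $e$.

Next we bound the degrees of the candidates. These depend on how the blocks collide along the Ekedahl--Oort strata of codimension one, which we read off from Moonen's normal forms. The strict concavity of $\nu$ then excludes all candidates except the members of one explicit filtration.

\subsection{Paper outline.}
Section \ref{prelim} fixes notation and states the known results that we use. Section \ref{filt} constructs two opposite filtrations and proves the degree bound. Section \ref{hecke} classifies Hecke-invariant subsheaves. Section \ref{proof} proves the results above.

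\subsection{Future directions.}
We do not treat $p=2$, the first few Frobenius pullbacks of a bundle which is not strongly semistable, or other Shimura varieties. It would be interesting to express $\delta$ in terms of a root datum, in a form valid for all Shimura varieties of Hodge type.

\section{Preliminaries}\label{prelim}

\subsection{Shimura varieties of PEL type.}
We follow \cite[\S5]{Kottwitz}. Fix a PEL datum of type A or C, with simple algebra $B$, center $F$ and group $G$. We assume that it is unramified at $p$, with hyperspecial level at $p$. For neat $K\subset G(\mathbb A_f^p)$, let $S=S_K$ be the special fiber over $k$ of the moduli space of quadruples $(A,\lambda,\iota,\overline\eta)$. It is smooth, say of dimension $d$. The $S_K$ form a tower of finite \'etale covers on which $G(\mathbb A_f^p)$ acts.

The algebra $\mathcal O_B\otimes k$ is a product of matrix algebras indexed by $\mathcal T$. By Morita equivalence, $H^1_{\rm dR}(A/S)$ and its Hodge subbundle $\omega_A$ correspond to families $\omega_\tau\subset H_\tau$. The polarization gives $H_\tau/\omega_\tau\cong\omega_{\bar\tau}^\vee$, where the bar denotes complex conjugation on $F$. In type A we have $a_\tau+a_{\bar\tau}=n$, and the Kodaira--Spencer isomorphism is
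\begin{equation}\label{KSiso}
T_S\cong\bigoplus_{\{\tau,\bar\tau\}}\Hom(\omega_\tau,H_\tau/\omega_\tau).
\end{equation}
In type C we have $\bar\tau=\tau$ and $a_\tau=n/2$.

Fix a $\sigma$-orbit of length $f$ in $\mathcal T$, corresponding to a prime $\mathfrak p$ of $F$. Write its elements as $\tau_i=\sigma^i\tau_0$ with $i\in\mathbb Z/f$. We abbreviate the associated objects to $H_i,\omega_i,a_i,s_i,u_i$ and $\mathcal M$. Frobenius and Verschiebung give maps
\[
\Fr:H_i^{(p)}\to H_{i+1},\qquad \Ve:H_{i+1}\to H_i^{(p)},
\]
with $\ker\Fr=\operatorname{im}\Ve=\omega_i^{(p)}$ and $\ker\Ve=\operatorname{im}\Fr$. In type A, we call the orbit \emph{self-conjugate} if $\bar{\mathfrak p}=\mathfrak p$. Then $f$ is even, $\bar\tau_i=\tau_{i+f/2}$, and $a_{i+f/2}=n-a_i$.

\subsection{Degrees.}
The line bundle $\mathcal L=\det\omega_A$ extends to an ample line bundle on the minimal compactification of $S$ \cite{Lan}. Under our assumptions the boundary is empty or has codimension at least $2$. So on each connected component, a coherent sheaf $E$ has a degree $c_1(E)\cdot\mathcal L^{d-1}$. Degrees and Harder--Narasimhan filtrations can be computed on any open subset whose complement has codimension at least $2$.

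\begin{lem}\label{degrees}
After rescaling the degree by a positive constant on each component, we have $\deg\omega_\tau=\nu(a_\tau)$ and $\deg H_\tau=0$ for all $\tau$.
\end{lem}

\begin{proof}
The maps $\Fr$ and $\Ve$ give $\deg H_{i+1}=p\deg H_i$. Going around the orbit yields $\deg H_i=0$.

The bundles $\omega_\tau$ extend to a smooth projective toroidal compactification over $W(k)$ \cite{Lan}. Its boundary divisors have $\mathcal L$-degree zero. We may therefore compute in characteristic $0$, and then on the compact dual by the proportionality theorem \cite{Mumford}. In type A the compact dual is a product of Grassmannians of dimensions $\nu(a_\tau)$, one for each pair $\{\tau,\bar\tau\}$. Let $h_\tau$ be their Pl\"ucker classes and let $h$ be the sum of these. Up to a common sign, $\det\omega_\tau$ corresponds to $h_\tau$ and $\mathcal L$ to a positive multiple of $h$. The multinomial formula gives $h_\tau h^{d-1}=\nu(a_\tau)h^d/d$. In type C the same argument shows that all the $\omega_\tau$ have the same positive degree.
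\end{proof}

We use this normalization from now on. It is preserved by pullback in the tower and by $G(\mathbb A_f^p)$. We also use the theorem that tensor products of strongly semistable bundles are strongly semistable \cite{RR}, \cite[\S6]{Langer}. It applies on the toroidal compactification with the nef and big class $\mathcal L$.

\subsection{Ekedahl--Oort strata and the $\mu$-ordinary locus.}
From now on, intervals such as $[1,m]$ and $(m,m']$ are sets of integers. The following is Moonen's classification \cite{Moonen01} together with his dimension formula \cite{MoonenDim}.

\begin{prop}\label{EO}
Assume type A and let $x\in S(k)$. There are permutations $w_\tau$ of $[1,n]$, increasing on $[1,a_\tau]$ and on $(a_\tau,n]$, and bases $(e_{\tau,j})_j$ of the fibers $H_{\tau,x}$, such that on every orbit
\[
\Ve e_{i+1,j}=\begin{cases}e_{i,w_i(j)}^{(p)}&j\le a_i,\\0&j>a_i,\end{cases}
\qquad
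\Fr e_{i,w_i(j)}^{(p)}=\begin{cases}0&j\le a_i,\\e_{i+1,j}&j>a_i.\end{cases}
\]
The permutation $w_{\bar\tau}$ is the conjugate of $w_\tau$ by $j\mapsto n+1-j$. The Ekedahl--Oort stratum of $x$ has codimension $\frac12\sum_\tau\operatorname{length}(w_\tau)$.
\end{prop}

Let $U\subset S$ be the union of the strata of codimension at most one. At a point of $U$, all $w_\tau$ are trivial except for at most one pair $\{\tau,\bar\tau\}$. A nontrivial $w_\tau$ is the transposition of $a_\tau$ and $a_\tau+1$.

The open stratum $S^\circ$ is the $\mu$-ordinary locus \cite{MoonenST}. For $x\in S^\circ(k)$, the isoclinic parts of $A_x[\mathfrak p^\infty]$ correspond to the pairs $m<m'$ of consecutive elements of $\mathcal M$. In suitable bases as above, the corresponding summand of $H_{i,x}$ is spanned by the $e_{i,j}$ with $j\in(m,m']$. In type C, $S^\circ$ denotes the ordinary locus. It is dense, and its completion at each closed point is a Serre--Tate formal torus.

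For $x\in S^\circ(k)$, let $\Gamma_x$ be the profinite group of automorphisms of $A_x[p^\infty]$ preserving $\iota$ and $\lambda$. We need the following case of the irreducibility theorem for non-basic Igusa varieties.

\begin{thm}[Kret--Shin \cite{KS}]\label{igusa}
On each connected component of $S^\circ$, the geometric monodromy group of the Igusa tower contains every element of $\Gamma_x$ with trivial image in $G^{\rm ab}(\mathbb Q_p)$.
\end{thm}

Consider an isoclinic summand of $H_{i,x}$, of dimension $r$. By the theorem, the monodromy group acts on it through a group containing $\mathrm{SL}_r(\mathbb F_{p^f})$, or containing $\mathrm{SU}_r(\mathbb F_{p^{f/2}})$ if the isoclinic part is self-dual. In both cases the action is absolutely irreducible.

\section{Two filtrations of the de Rham bundle}\label{filt}

In this section the datum is of type A, and we work over $U$.

\subsection{Construction.}
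Let $m\in\mathcal M$ with $0<m<n$. Let $t_i(m)$ be the least $t\ge1$ with $a_{i-t}=m$. Define $Q_i^m\subset H_i$ by induction on $t_i(m)$:
\[
Q_i^m=\begin{cases}
\ker\Ve& a_{i-1}=m,\\
\Fr\big((Q_{i-1}^m)^{(p)}\big)& a_{i-1}<m,\\
\Ve^{-1}\big((Q_{i-1}^m)^{(p)}\big)& a_{i-1}>m.
\end{cases}
\]
Put $Q_i^0=H_i$ and $Q_i^n=0$. Over $S^\circ$ this is the usual canonical filtration.

\begin{lem}\label{Q}
The sheaf $Q_i^m$ is a subbundle of degree $-p^{t_i(m)}\nu(m)$. At each point of $U$, its fiber is spanned by the $e_{i,j}$ with $j>m$.
\end{lem}

\begin{proof}
If $a_{i-1}=m$, this follows from $H_i/\ker\Ve\cong\omega_{i-1}^{(p)}$. Otherwise $w_{i-1}$ preserves $[1,m]$, and we use induction. If $a_{i-1}<m$, then $\Fr$ is injective on every fiber of $(Q_{i-1}^m)^{(p)}$, with the stated image. If $a_{i-1}>m$, then $\Ve:H_i\to(H_{i-1}/Q_{i-1}^m)^{(p)}$ is surjective on every fiber, with the stated kernel. In both cases $Q_i^m$ is a subbundle of degree $p\deg Q_{i-1}^m$.
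\end{proof}

The second filtration is obtained by moving the Hodge bundles backwards along the orbit. With $s=s_i(m)$, define $P_i^m\subset H_i^{(p^s)}$ by induction on $s$:
\[
P_i^m=\begin{cases}
\omega_i& a_i=m,\\
\Ve(P_{i+1}^m)& a_i>m,\\
\Fr^{-1}(P_{i+1}^m)& a_i<m.
\end{cases}
\]
Here $\Fr$ and $\Ve$ are pulled back by the $(s-1)$-st power of Frobenius. Put $P_i^0=0$ and $P_i^n=H_i$.

Say that a set $J\subset[1,n]$ of size $m$ is \emph{nested} with an integer $a\neq m$ if $J\subset[1,a]$ or $J\supset[1,a]$. Call $m$ \emph{exceptional at $i$} if the orbit is self-conjugate, $|n-2m|=1$, and $s_i(m)\ge f/2$.

\begin{lem}\label{P}
The sheaf $P_i^m$ is a subbundle of degree $\nu(m)$. At each point of $U$, its fiber is spanned by the basis vectors indexed by a set $J_i$ of size $m$. This set is nested with every $a\ne m$, except possibly with $a=n-m$ when $m$ is exceptional at $i$.
\end{lem}

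\begin{proof}
We use induction on $s=s_i(m)$, and show also that $J_i=w_iw_{i+1}\cdots w_{i+s}[1,m]$.

We first check that this set has the stated nesting property. The permutations $w_i,\dots,w_{i+s-1}$ preserve $[1,m]$. So if $w_{i+s}$ is trivial, the set is $[1,m]$. Otherwise $w_{i+s}[1,m]=[1,m-1]\cup\{m+1\}$, which is nested with every $a\ne m$. Since $s<f$, the only other permutation in the product which can be nontrivial belongs to $\bar\tau_{i+s}$. It occurs only if the orbit is self-conjugate and $s\ge f/2$. It exchanges $n-m$ and $n-m+1$, so it changes our set only if $n-m=m\pm1$. In that case $m$ is exceptional at $i$, and the set becomes
\[
[1,m-1]\cup\{m+2\}\qquad\text{or}\qquad[1,m-2]\cup\{m,m+1\},
\]
respectively. Each of these is nested with every $a\notin\{m,n-m\}$.

For $s=0$ the remaining assertions are clear. Let $s>0$. We claim that $J_{i+1}$ is nested with $a_i$. Otherwise $m$ is exceptional at $i+1$ and $a_i=n-m$. Then $a_{i+f/2}=m$, so $s_{i+1}(m)<f/2$, a contradiction.

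If $a_i>m$, it follows that $\Ve$ is injective on every fiber of $P_{i+1}^m$. If $a_i<m$, it follows that $\Fr$ is fiberwise surjective onto the quotient by $P_{i+1}^m$. In both cases $P_i^m$ is a subbundle of the same degree as $P_{i+1}^m$, and Proposition \ref{EO} gives $J_i=w_i(J_{i+1})$.
\end{proof}

\subsection{The degree bound.}
Fix $i$ and $e\ge f$, and drop $i$ from the notation. Pull all the $P^m$ and $Q^m$ back to subbundles of $\mathcal H=H_i^{(p^e)}$, and put $D=p^{-e}\deg$. Then
\[
D(P^m)=u(m),\qquad 0\le u(m)\le\nu(m),\qquad D(Q^m)=-p^{t(m)}\nu(m)\quad(0<m<n).
\]
Over $S^\circ$, the $P^m$ increase, the $Q^m$ decrease, and the two filtrations are opposite. The inclusions persist over $U$, since these sheaves are subbundles.

For consecutive $m<m'$ in $\mathcal M$, we call the bundle $P^{m'}\cap Q^m$ on $S^\circ$ the \emph{block} indexed by $(m,m']$. The restriction $\mathcal H|_{S^\circ}$ is the direct sum of the blocks, and their fibers are the isoclinic summands. If $J$ is a union of such intervals, let $E(J)\subset\mathcal H$ be the saturated subsheaf which extends the sum of the corresponding blocks. Write $D(J)=D(E(J))$. For example, $E([1,m])=P^m$. Since saturation does not lower the degree,
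\begin{equation}\label{super}
D(J\cup J')+D(J\cap J')\ge D(J)+D(J').
\end{equation}

\begin{prop}\label{bound}
For all $m_0<m<m'$ in $\mathcal M$,
\[
D\big([1,m_0]\cup(m,m']\big)\le u(m_0)+u(m')-\nu(m).
\]
\end{prop}

\begin{proof}
Put $J=[1,m_0]\cup(m,m']$. By Lemmas \ref{Q} and \ref{P}, the following hold in every fiber over $U$:
\begin{enumerate}
\item[(a)] $P^{m_0}\cap Q^m=0$, unless $m_0$ is exceptional and $m=n-m_0$;
\item[(b)] $P^{m'}+Q^m=\mathcal H$, unless $m'$ is exceptional and $m=n-m'$.
\end{enumerate}
The first exception forces $m=(n+1)/2$ and the second forces $m=(n-1)/2$, so at most one occurs.

We also note that
\begin{equation}\label{t}
t(c)<t(n-c)\qquad\text{if $c$ is exceptional at $i$.}
\end{equation}
Indeed, $c$ is not among $a_i,\dots,a_{i+f/2-1}$. So the list $a_{i-f/2},\dots,a_{i-1}$ contains $c$ and does not contain $n-c$.

\textbf{Case 1.} Suppose that neither exception occurs. By (b), $P^{m'}\cap Q^m$ is a subbundle with $D$-value $u(m')-p^{t(m)}\nu(m)$. By (a), its direct sum with $P^{m_0}$ is a subbundle, and hence equals $E(J)$. This gives the bound.

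\textbf{Case 2.} Suppose that $m'$ is exceptional and $m=n-m'=m'-1$. The rank one sheaf $N=E(\{m'\})$ is saturated in $Q^m$. So (a) gives $E(J)=P^{m_0}\oplus N$. Moreover $N$ injects into $Q^m/Q^{m'}$. Since $\nu(m)=\nu(m')$, inequality \eqref{t} gives
\[
D(N)\le\big(p^{t(m')}-p^{t(m)}\big)\nu(m)\le-\nu(m).
\]
Thus $D(J)\le u(m_0)-\nu(m)$.

\textbf{Case 3.} Suppose that $m_0$ is exceptional and $m=n-m_0=m_0+1$. Let $N$ be the rank one quotient of $\mathcal H$ by $E([1,n]\setminus\{m\})$. By (b), $P^{m'}$ surjects onto $N$, and the kernel is $E(J)$. Moreover $Q^{m_0}/Q^m$ injects into $N$, so \eqref{t} gives
\[
D(N)\ge\big(p^{t(m)}-p^{t(m_0)}\big)\nu(m)\ge\nu(m).
\]
Thus $D(J)\le u(m')-\nu(m)$.
\end{proof}

\section{Hecke-invariant subsheaves}\label{hecke}

In type A we keep the notation $\mathcal H=H_i^{(p^e)}$ with $e\ge f$. In type C we put $\mathcal H=\omega_i^{(p^e)}$ and regard its restriction to $S^\circ$ as a single block. A \emph{Hecke-invariant subsheaf} of $\mathcal H$ is a family of saturated subsheaves, one on each $S_K$, compatible with pullback in the tower and with the action of $G(\mathbb A_f^p)$.

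\subsection{Local stabilizers.}
The construction below is Chai's local stabilizer principle \cite{Chai95,Chai05}. We need it only for a torus of endomorphisms which exists at every point.

Let $x=(A,\lambda,\iota,\overline\eta)\in S^\circ(k)$. Let $\pi$ be the Frobenius endomorphism of a model of $(A,\lambda,\iota)$ over a finite field. The algebra $F[\pi]$ is a product of CM fields, on which the Rosati involution $\dagger$ is complex conjugation. This holds in type A because $F$ is CM, and in type C because $A$ is ordinary. Let $T$ be the torus of elements $z$ of $F[\pi]$ with $zz^\dagger=1$. Put
\[
Z_x=T(\mathbb Q)\cap\Gamma_x .
\]
By Hilbert's Theorem 90, every element of $T(\mathbb Q_p)$ has the form $y/y^\dagger$. So $T(\mathbb Q)$ is dense in $T(\mathbb Q_p)$, and $Z_x$ is dense in the open subgroup $T(\mathbb Q_p)\cap\Gamma_x$. The algebra $F[\pi]\otimes\mathbb Q_p$ contains the projectors onto the isoclinic parts of each $A[\mathfrak p^\infty]$. We obtain:
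\begin{enumerate}
\item[$(\ast)$] the closure of $Z_x$ contains every element of $\Gamma_x$ which acts on each isoclinic part of each $A[\mathfrak p^\infty]$ by a scalar in $\mathcal O_{F,\mathfrak p}^\times$.
\end{enumerate}
The only condition on these scalars is that parts which are dual under $\lambda$ carry scalars $z$ and $\bar z^{-1}$.

An element $\alpha\in Z_x$ is a prime-to-$p$ quasi-isogeny of $(A,\lambda,\iota)$. Choose $\eta\in\overline\eta$. Then $\eta^{-1}\alpha\eta\in G(\mathbb A_f^p)$ fixes the corresponding point of the tower, and so acts on the complete local ring $R_x=\widehat{\mathcal O}_{S,x}$. By the Serre--Tate theorem, this is the restriction of the continuous action of $\Gamma_x$ on the deformation space of $A[p^\infty]$. It lifts to the bundles $H_\tau\otimes R_x$, commutes with $\Fr$ and $\Ve$, and preserves every Hecke-invariant subsheaf.

\begin{lem}\label{stab}
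Let $x\in S^\circ(k)$.
\begin{enumerate}
\item In type A, $Z_x$ acts on the isoclinic summands of each $H_{\tau,x}$ by pairwise distinct characters.
\item In both types, if $h\in R_x$ is fixed by $Z_x$, then $dh$ vanishes at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use $(\ast)$. Consider two isoclinic parts of $A[\mathfrak p^\infty]$. If they are not dual to each other, take the scalar $-1$ on the first part and its dual, and $1$ elsewhere. If they are dual, take $z$ and $\bar z^{-1}$ with $z\bar z\not\equiv1\pmod p$. Such a $z$ exists because the norm on residue fields is surjective and $p$ is odd.

(2) In type A, $\omega_{\tau,x}$ is a sum of isoclinic summands. By (1) and \eqref{KSiso}, the cotangent space at $x$ is a sum of nontrivial characters of $Z_x$. So it has no nonzero fixed vector.

In type C, write $R_x=k[[t_1,\dots,t_d]]$, where the $q_j=1+t_j$ are Serre--Tate coordinates. By $(\ast)$, $h$ is fixed by $q_j\mapsto q_j^{z^2}$ for all $z\in\mathbb Z_p^\times$. Take $z^2=1+p^N$. Taylor expansion gives
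\[
\sum_j t_j^{p^N}q_j\,\partial h/\partial t_j\in(t_1,\dots,t_d)^{2p^N}.
\]
Suppose that the partial derivatives are not all zero, and let $c$ be the least of their orders. For $p^N>c$, the terms of degree $p^N+c$ coming from different $j$ involve different monomials, so they cannot cancel. This is a contradiction. Hence $dh=0$.
\end{proof}

\subsection{Classification.}

\begin{prop}\label{blocks}
Let $\mathcal W\subset\mathcal H$ be a Hecke-invariant subsheaf. At the generic point of each component of $S$, it is a sum of blocks.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $x\in S^\circ(k)$ be a point near which $\mathcal W$ is a subbundle. The fiber $\mathcal W_x$ is stable under $Z_x$. By Lemma \ref{stab}(1), it is stable under the projectors onto the blocks. Such points are dense, so $\mathcal W|_{S^\circ}$ is the direct sum of its intersections with the blocks. These intersections are again Hecke-invariant. We may therefore assume that $\mathcal W$ lies in one block $\mathcal B$.

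\textbf{Step 2.} In type A, $\mathcal B\cong(Q_i^m/Q_i^{m'})^{(p^e)}$ for consecutive $m<m'$ in $\mathcal M$. Over $S^\circ$ there are isomorphisms
\[
(Q_j^m/Q_j^{m'})^{(p)}\xrightarrow{\ \sim\ }Q_{j+1}^m/Q_{j+1}^{m'},
\]
induced by $\Fr$ if $a_j\le m$ and by the inverse of $\Ve$ if $a_j\ge m'$. In type C, the inverse of $\Ve$ gives $\omega_j^{(p)}\cong\omega_{j+1}$. Composing around the orbit gives $\mathcal B^{(p^f)}\cong\mathcal B$. The fixed vectors form an \'etale $\mathbb F_{p^f}$-local system $\mathbb L$ with $\mathcal B=\mathbb L\otimes_{\mathbb F_{p^f}}\mathcal O_{S^\circ}$. This is the local system attached to the Igusa tower and the action of $\Gamma_x$ on $\mathcal B_x$. By Theorem \ref{igusa}, it is absolutely irreducible on every component.

\textbf{Step 3.} Let $Y$ be a connected finite \'etale Galois cover of a component of $S^\circ$ which trivializes $\mathbb L$. A basis of $\mathbb L|_Y$ turns $\mathcal W$ into a rational map from $Y$ to a Grassmannian over $k$. We claim that this map is constant.

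Suppose that one of its affine coordinates $\phi\in k(Y)$ is not constant. Write $\phi=h^{p^b}$ with $h\in k(Y)$ and $dh\ne0$. Choose $y\in Y(k)$ where all the affine coordinates are regular and $dh(y)\ne0$. Let $x$ be its image, so that $\widehat{\mathcal O}_{Y,y}=R_x$. The local system $\mathbb L$ is constant over $R_x$, and each $\alpha\in Z_x$ acts on $\mathbb L_x$ by a scalar. So $\alpha$ multiplies the chosen basis of $\mathcal B\otimes R_x$ by a scalar. Since $\alpha$ preserves $\mathcal W\otimes R_x$, it fixes the affine coordinates. In particular it fixes $\phi$, and hence $h$. This contradicts Lemma \ref{stab}(2).

Thus the pullback of $\mathcal W$ to $Y$ is generically spanned by a fixed $k$-subspace of $\mathbb L(Y)\otimes k$. This subspace is Galois stable. By Step 2, it is zero or the whole space.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{The de Rham and Hodge bundles.}

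\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau=\tau_i$ and let $\mathcal H$ be as in Section \ref{hecke}. For $\theta\in\mathbb R$, let $\mathcal W_\theta\subset\mathcal H$ be the step of the Harder--Narasimhan filtration which collects the slopes greater than $p^e\theta$. It maximizes $p^{-e}\deg-\,\theta\rk$ among all subsheaves of $\mathcal H$. Harder--Narasimhan filtrations commute with finite separable pullback. Since $\mathcal H$ and $\mathcal L$ are equivariant under $G(\mathbb A_f^p)$, the subsheaf $\mathcal W_\theta$ is Hecke-invariant. We now work on one connected component.

\textbf{Case 1.} Suppose that the datum is of type C. Proposition \ref{blocks} shows that every $\mathcal W_\theta$ is $0$ or $\mathcal H$. So $\omega_\tau^{(p^e)}$ is semistable, and so is its dual $(H_\tau/\omega_\tau)^{(p^e)}$. The first has positive degree $p^e\nu(n/2)$. Since $\mathcal M_\tau=\{0,n/2,n\}$, this is the assertion.

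\textbf{Case 2.} Suppose that the datum is of type A. By Proposition \ref{blocks}, $\mathcal W_\theta=E(J)$ for some $J$. We claim that $J=[1,m]$ for some $m\in\mathcal M$.

Suppose not. Call a maximal interval of $[1,n]\setminus J$ a \emph{gap} if it lies below some element of $J$. Let $(m_0,m]$ be the first gap, and let $(m,m']$ be the maximal interval of $J$ which follows it. We use the maximality of $\mathcal W_\theta$, then \eqref{super} with $J'=[1,m']$, and then Proposition \ref{bound}:
\begin{align*}
\theta(m-m_0)&\ge D\big(J\cup(m_0,m]\big)-D(J)\\
&\ge u(m')-D\big([1,m_0]\cup(m,m']\big)\\
&\ge\nu(m)-u(m_0)\ \ge\ \nu(m)-\nu(m_0).
\end{align*}
Hence $\theta\ge n-m-m_0$.

Next let $(l_0,l]$ be the last gap, and let $(l,l']$ be the maximal interval of $J$ which follows it. The same three facts, now with $J'=[1,l_0]$, give
\begin{align*}
\theta(l'-l)&\le D(J)-D\big(J\setminus(l,l']\big)\\
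&\le D\big([1,l_0]\cup(l,l']\big)-u(l_0)\\
&\le u(l')-\nu(l)\ \le\ \nu(l')-\nu(l).
\end{align*}
Hence $\theta\le n-l-l'$. Since $l\ge m$ and $l'>m_0$, the two bounds contradict each other. This proves the claim.

So every step of the Harder--Narasimhan filtration is one of the $P^m$, and every vertex of the polygon is one of the points $(m,p^eu(m))$. The polygon is concave. It lies on or above all these points, because each $P^m$ is a subsheaf. Therefore it equals $p^e\Pi_\tau$.

Finally, $\Pi_\tau\le\nu$, with equality at $a_\tau$. As $\nu$ is strictly concave, $\Pi_\tau$ has a vertex or an endpoint at $a_\tau$. So $P^{a_\tau}=\omega_\tau^{(p^e)}$ is a step of the filtration. This gives the second assertion.
\end{proof}

\subsection{The general case.}

\begin{proof}[Proof of Theorem \ref{auto}]
We start with a standard consequence of the tensor product theorem. Let $E_1,\dots,E_c$ be strongly semistable bundles of ranks $r_1,\dots,r_c$. Let $\rho'$ be a representation of $\prod_j\GL_{r_j}$ with central character $(z_j)\mapsto\prod_jz_j^{b_j}$. Taking determinants shows that the associated bundle has slope $\sum_jb_j\mu(E_j)$. Moreover, $\rho'$ is a subquotient of a direct sum of tensor products of standard representations and their duals, all with this central character. The bundle associated to that direct sum is strongly semistable. Subbundles and quotient bundles of the same slope inherit this property. So the bundle associated to $\rho'$ is strongly semistable.

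Now let $e\ge[F:\mathbb Q]$. Outside a closed subset of codimension at least $2$, the proof of Theorem \ref{main} filters each $\omega_\tau^{(p^e)}$ by subbundles, with semistable quotients of slopes $p^e\delta_{\tau,j}$. For larger $e$ the filtration is the pullback of this one, so the quotients are strongly semistable.

These filtrations reduce the structure group of $(\omega_\tau^{(p^e)})_\tau$ to the parabolic subgroup of $M$ defined by $\delta$. For $\theta\in\mathbb Q$, this subgroup preserves the sum of the weight spaces of $\rho$ with $\langle\chi,\delta\rangle\ge\theta$. Its unipotent radical acts trivially on the graded pieces. We obtain a filtration of $\mathcal V(\rho)^{(p^e)}$. Its graded piece of index $\theta$ is associated to a representation of the Levi subgroup. Decompose this representation by central characters and apply the first paragraph. Every summand gives a strongly semistable bundle of slope $p^e\theta$. So our filtration is the Harder--Narasimhan filtration.

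The last assertion follows, since a bundle is semistable whenever its Frobenius pullback is.
\end{proof}

\subsection{Special cases of the main theorem.}
Suppose that $a_\tau>0$. The slope of $\omega_\tau$ is $n-a_\tau$. By Theorem \ref{main}, $\omega_\tau$ is strongly semistable if and only if
\begin{equation}\label{criterion}
n-m\le p^{s_\tau(m)}(n-a_\tau)\qquad\text{for all $m\in\mathcal M_\tau$ with $0<m<a_\tau$.}
\end{equation}
For example, if $a_\tau=n$, this holds exactly when the signature is definite at every element of the orbit of $\tau$.

\begin{proof}[Proof of Corollary \ref{primes}]
In cases (1) and (2), $a_\tau$ is constant on each orbit, so \eqref{criterion} is vacuous. In case (3) it holds because $s_\tau(m)\ge1$, $n-a_\tau\ge1$ and $n-m\le n-1\le p$. In all cases $\delta$ is therefore central in $M$, and Theorem \ref{auto} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ball}]
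Let $a_\tau=a$ and $a_{\bar\tau}=b$. By \eqref{KSiso}, the cotangent bundle is $\omega_\tau\otimes\omega_{\bar\tau}$. By Theorem \ref{auto}, it is strongly semistable if and only if both factors are. Condition \eqref{criterion} is vacuous for $\bar\tau$. It is also vacuous for $\tau$ if $p$ splits or $a=b$. If $p$ is inert and $a>b$, the only value to test is $m=b$, with $s_\tau(b)=1$. The condition is then $a\le pb$.
\end{proof}

\end{document}
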